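# Sharp uniqueness classes and solvability criteria for the porous medium equation on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta u^m$, $m>1$, with unbounded data. We prove uniqueness on any complete manifold under an integral condition involving only the growth of the solution and of the volume. This settles a question of Muratori and Punzo for quadratic negative curvature. The condition is also necessary, even for nonnegative solutions, on model manifolds with power-like curvature, including the quadratic and hyperbolic cases. We then give a necessary and sufficient condition for solvability with nonnegative data on an arbitrary manifold. For radial data and pinched curvature it becomes an explicit integral condition. When the pinching is asymptotically exact, we obtain the exact lifespan.

## 1. Introduction and results

Let $M$ be a connected noncompact Riemannian manifold of dimension $N\ge2$. Fix $m>1$, and write $q=m/(m-1)$ and $s^m=|s|^{m-1}s$. Given $u_0\in L^\infty_{\rm loc}(M)$, a *solution on $[0,T)$* is a function $u\in L^\infty_{\rm loc}(M\times[0,T))$ such that
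$$\iint (u\phi_t+u^m\Delta\phi)+\int u_0\,\phi(\cdot,0)=0\qquad\text{for all }\phi\in C_c^\infty(M\times[0,T)).$$
Fix $o\in M$ and put $\rho=d(\cdot,o)$, $B_r=\{\rho<r\}$ and $V(r)=\operatorname{vol}B_r$.

Throughout, $A:[0,\infty)\to[1,\infty)$ is nondecreasing. We write $u\in\mathcal U_A$ if for each $T'<T$ there is a constant $C$ with $|u|^{m-1}\le CA(\rho)$ a.e. in $M\times(0,T')$. Only the behaviour of $A$ at infinity matters.

### Known results

On $\mathbb R^N$, the optimal class of data is given by an integral growth condition [BCP, AC], and nonnegative solutions are unique without any growth restriction [DK]. See [GMPS] for weighted Euclidean equations. On a general manifold, uniqueness of *bounded* solutions is equivalent to stochastic completeness [GIMP].

For growing data on Cartan–Hadamard manifolds, the best results we know are the following. Here $\mathrm{Ric}_o$ is the radial Ricci curvature.

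* Grillo, Muratori and Punzo [GMP1] proved existence and uniqueness with $A=r^{1-\beta}$ when
$$\mathrm{Ric}_o\ge -C(1+\rho)^{2\beta}\tag{1.1}$$
and $-1<\beta<1$.

* For the critical exponent $\beta=1$, Muratori and Punzo [MP] proved existence with $A=\log r$. They proved uniqueness under the stronger bound $\mathrm{Ric}_o\ge-C(1+\rho^2)/\log^2(2+\rho)$ and left it open under (1.1). Under a matching upper curvature bound, they constructed solutions whose weighted norm blows up.

* In [GMP2] it is assumed that
$$\mathrm{Ric}_o\ge-(N-1)\frac{\psi''}{\psi}(\rho),\qquad H(r):=\int_0^r\frac{\int_0^s\psi^{N-1}}{\psi(s)^{N-1}}\,ds\to\infty,\tag{1.2}$$
where $M_\psi=(\mathbb R^N,dr^2+\psi^2d\theta^2)$ is a Cartan–Hadamard model. Existence is proved with $A=1+H$, and examples of pointwise blow-up are given on models. Uniqueness in this class is proved if $H'''\le KH'/H$ and $M$ is close to $M_\psi$ in curvature. For $\beta=1$ this requires the upper and lower curvature bounds to agree up to $O(1/\log\rho)$ [GMP2, Theorems 2.4, 2.5 and Corollary 2.6].

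All these conditions on the data are pointwise. Both [GMP1] and [GMP2] note the lack of an analogue of the Euclidean integral condition.

Finally, Vázquez [V2] found an explicit nontrivial nonnegative solution on $\mathbb H^N$ with zero initial trace. Its supremum over $0<t<T$ grows exponentially in $\rho$, far above the known uniqueness class $A=r$.

### New results on uniqueness

**Theorem A.** *Let $M$ be complete and suppose that*
$$\int^\infty\frac{r\,dr}{A(r)\log(r+V(r))}=\infty.\tag{1.3}$$
*Then each initial datum has at most one solution on $[0,T)$ in $\mathcal U_A$.*

There is no assumption on curvature, topology or the sign of the solutions. Under (1.1) with $-1<\beta\le1$, volume comparison gives $\log V(r)\le Cr^{1+\beta}$ for large $r$. Hence uniqueness holds whenever
$$\int^\infty\frac{dr}{r^\beta A(r)}=\infty.\tag{1.4}$$
Taking $\beta=1$ and $A=\log r$ answers the question in [MP]. The next theorem shows that (1.4) cannot be weakened.

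**Theorem B.** *Let $-1<\beta\le1$, and let $M_\psi$ be a Cartan–Hadamard model with $\psi''/\psi\asymp r^{2\beta}$ for large $r$. If (1.4) fails, there is a solution $u\ge0$ on $[0,\infty)$ with $u_0=0$ and $u^{m-1}\le A(\rho)$ that is nonzero on every time interval $(0,T)$.*

On these manifolds, therefore, $\mathcal U_A$ is a uniqueness class **if and only if** (1.4) holds. For example, with any $\varepsilon>0$:

| Geometry | Uniqueness | Nonuniqueness |
|---|---|---|
| $\beta=1$ | $A=\log r\,\log\log r$ | $A=\log r\,(\log\log r)^{1+\varepsilon}$ |
| $\mathbb H^N$ | $A=r\log r$ | $A=r(\log r)^{1+\varepsilon}$ |

We also remove all the additional hypotheses needed in [GMP2] for uniqueness in the existence class.

**Theorem C.** *On a Cartan–Hadamard manifold satisfying (1.2), each initial datum has at most one solution on $[0,T)$ in $\mathcal U_{1+H}$.*

### New results on existence and lifespan

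Let $0\le f\in L^\infty_{\rm loc}(M)$. Let $T(f)$ be the supremum of those $T$ for which some nonnegative solution with datum $f$ exists on $[0,T)$. No growth restriction is imposed. Let $\tau(f)$ be the supremum of those $\tau>0$ for which
$$v-\tau\Delta v^m=f\quad\text{on }M\tag{1.5}$$
has a distributional solution $0\le v\in L^\infty_{\rm loc}(M)$. Empty suprema are $0$.

**Theorem D.** *On every $M$, the following hold.*

1. *We have*
$$\frac{\tau(f)}{m-1}\le T(f)\le q^m\,\tau(f).$$
*In particular, a nonnegative local solution exists if and only if (1.5) is solvable for some $\tau$. A global one exists if and only if (1.5) is solvable for all $\tau$.*

2. *If $T(f)>0$, every datum with $|u_0|\le f$ has a solution on $[0,T(f))$, which is nonnegative if $u_0\ge0$.*

3. *Every nonnegative solution on $[0,T)$ with datum $f$ satisfies*
$$\int_0^s e^{\sigma\Delta}f\,d\sigma\le\int_0^t u^m(\cdot,\sigma)\,d\sigma+(m-1)m^{-q}s^qt^{1-q}\tag{1.6}$$
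*for all $s>0$ and $0<t<T$, where $e^{\sigma\Delta}$ is the minimal heat semigroup.*

**Theorem E.** *Let $M$ be Cartan–Hadamard, let $-1<\beta\le1$, and suppose that*
$$0<\kappa_1:=\liminf_{\rho\to\infty}\rho^{-\beta}\Delta\rho,\qquad \kappa_2:=\limsup_{\rho\to\infty}\rho^{-\beta}\Delta\rho<\infty.$$
*For a locally bounded radial datum $f=f(\rho)\ge0$, put*
$$h(R)=\int_1^R\frac{dr}{r^{\beta}},\qquad L=\limsup_{R\to\infty}\frac1{h(R)^q}\int_1^R\frac{f(r)}{r^\beta}\,dr\in[0,\infty].$$
*Then, with $\gamma=(m-1)^{m-1}/m^m$,*
$$\gamma\,\frac{\kappa_1^{m-1}}{\kappa_2^m}\,L^{1-m}\le T(f)\le\gamma\,\frac{\kappa_2^{m-1}}{\kappa_1^m}\,L^{1-m}.$$
*In particular, if $\kappa_1=\kappa_2=\kappa$, then $T(f)=\gamma\kappa^{-1}L^{1-m}$.*

The exact formula applies to $\mathbb H^N$, with $\beta=0$ and $\kappa=N-1$.

The geometric hypotheses of the blow-up theorem of [MP] imply those of Theorem E with $\beta=1$, by [MP, Lemmas 2.1 and 2.2]. In that setting, a radial datum $f\ge0$ has a nonnegative solution if and only if
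$$\int_1^R f(r)\,\frac{dr}r=O\big((\log R)^{m/(m-1)}\big).$$
It has a global one if and only if this holds with $o$ in place of $O$. Such data may have arbitrarily high peaks.

The upper bound on the lifespan applies to *every* nonnegative solution. By Theorem D(2), the lower bound extends to data dominated by a radial function, and the upper bound to data that dominate one.

## 2. The equation integrated in time

We use the classical device of passing to the *potential*
$$z(x,t)=\int_0^tu^m(x,s)\,ds.$$

For a relatively compact open set $\Omega$, let $\mathcal W$ be the class of continuous functions $y$ on $\overline\Omega\times[0,T]$ whose distributional derivatives $y_t$ and $\Delta y$ are bounded. On $M\times[0,T)$ we use this definition locally. Elliptic estimates at fixed times show that $y$ is locally in $W^{2,1}_p$ for every $p<\infty$, and that $y(\cdot,t)$ is locally bounded in $C^{1,\alpha}$. By interpolation, $\nabla y$ is jointly continuous.

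If $\chi$ is Lipschitz with compact spatial support, mollification in time and integration by parts give
$$\Big[\tfrac12\int\chi|\nabla y|^2\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int\Big(\tfrac12\chi_t|\nabla y|^2-\chi y_t\Delta y-y_t\nabla\chi\cdot\nabla y\Big).\tag{2.1}$$

Test functions of the form $\phi=\int_t^T\zeta\,ds$ show that a locally bounded $u$ is a solution if and only if its potential satisfies $\Delta z=u-u_0$. In that case $z$ has a representative in $\mathcal W$, which we always use, and
$$z_t=u^m,\qquad\Delta z=u-u_0,\qquad z(\cdot,0)=0.\tag{2.2}$$

**Lemma 1.** *Let $y\in\mathcal W$ satisfy $y_t\le a(\Delta y)_+$ a.e. in $\Omega\times(0,T)$, for a constant $a\ge0$. If $y\le0$ on the parabolic boundary, then $y\le0$.*

*Proof.* Otherwise, for some $\eta>0$, the function $y-\eta t$ has a positive maximum at a point $(x_1,t_1)\in\Omega\times(0,T]$. In a small coordinate ball $D$ centred at $x_1$, put
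$$Y=y-\eta t-\delta(|x-x_1|^2+t_1-t),\qquad b=a\mathbf 1_{\{\Delta y>0\}}+\delta.$$
For small $\delta>0$ we have $Y_t-b\Delta Y\le-\eta+C\delta<0$ a.e. Also $Y<Y(x_1,t_1)$ on the parabolic boundary of $D\times(0,t_1)$. This contradicts the Aleksandrov–Krylov maximum principle, which holds for continuous $W^{2,1}_{N+1}$ subsolutions of uniformly parabolic operators with bounded measurable coefficients [L, Theorem 7.1]. ∎

Since $s\mapsto s_+^m$ is nondecreasing and locally Lipschitz, Lemma 1 gives comparison between sub- and supersolutions in $\mathcal W$ of
$$z_t=(f+\Delta z)_+^m.\tag{2.3}$$
The potential of a nonnegative solution with datum $f$ solves (2.3).

Let $\Omega_n$ be an exhaustion of $M$ by smooth relatively compact domains.

**Lemma 2.** *Let $u_n$ be solutions in $\Omega_n\times[0,T)$ with datum $u_0$, uniformly bounded on each compact subset of $M\times[0,T)$. Then a subsequence converges locally weakly-$*$ to a solution $u$ on $M$, and the potentials converge locally uniformly to the potential of $u$.*

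*Proof.* By (2.2) and the estimates above, along a subsequence $z_n\to z$ and $\nabla z_n\to\nabla z$ locally uniformly. Moreover $u_n\rightharpoonup u:=u_0+\Delta z$ and $u_n^m\rightharpoonup z_t$. Applying (2.1) to $z_n$ and to $z$ shows that
$$u_nu_n^m=(u_0+\Delta z_n)\,\partial_tz_n\longrightarrow uz_t$$
in distributions. We finish with Minty's argument. The inequality $(u_n-c)(u_n^m-c^m)\ge0$ passes to the limit, so a.e. we have $(u-c)(z_t-c^m)\ge0$ for all rational $c$. Hence $z_t=u^m$. ∎

We use the following standard facts about the Dirichlet problem in $\Omega_n$, with bounded initial datum and smooth time-independent boundary values $u^m=w$. See [V1, Chapters 5 and 8]; the proofs are the same on manifolds.

* There is a global bounded weak solution with $u^m-w\in L^2(0,T;H_0^1)$ for every $T$, and the comparison principle holds.
* If $w=0$ and $u_0\ge0$, then $t^{1/(m-1)}u$ is nondecreasing in $t$. This is the Bénilan–Crandall inequality.

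By elliptic boundary regularity, the potential of such a solution belongs to $\mathcal W$ and equals $tw$ on $\partial\Omega_n$.

Finally, let $\beta>-1$ and $\Phi(r)=r^{1+\beta}/(1+\beta)$. For $k>0$ and $1<\nu\le\infty$, l'Hôpital's rule gives
$$\int_s^{\nu s}e^{-k(\Phi(r)-\Phi(s))}\,dr\sim\frac1{ks^\beta}\qquad(s\to\infty).\tag{2.4}$$

## 3. Uniqueness

Let $u,v$ be two solutions with the same datum, and fix $T'<T$. The difference $z$ of their potentials satisfies
$$z_t=u^m-v^m,\qquad\Delta z=u-v,\qquad z(\cdot,0)=0.$$

### Proof of Theorem A

We combine Oleinik's energy for $z$ (see [V1, Chapter 5]) with the weight and iteration used by Grigor'yan for the heat equation [G, §9].

After multiplying $A$ by a constant, we have $|u|^{m-1},|v|^{m-1}\le A(\rho)$ up to time $T'$. Put $E(R,t)=\int_{B_R}|\nabla z(t)|^2$.

**Step 1: one scale.** Fix $R\ge1$ and let $a=mA(4R)$. In $B_{4R}$,
$$z_t^2\le a\,z_t\Delta z,\qquad |z|+|\Delta z|\le CA(4R)^q.$$
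Apply Caccioppoli's inequality $\int\zeta^2|\nabla z|^2\le2\int\zeta^2|z\Delta z|+4\int z^2|\nabla\zeta|^2$ with a cutoff $\zeta$ between $B_{3R}$ and $B_{4R}$. This gives
$$E(3R,t)\le CV(4R)A(4R)^{2q}.\tag{3.1}$$

Let $0\le t_0\le t_1\le T'$ with $t_1-t_0\le\delta$. Take a cutoff $0\le\chi\le1$ that equals $1$ on $B_{2R}$, vanishes outside $B_{3R}$, and has $|\nabla\chi|\le1/R$. Set
$$\varphi=\chi e^\xi,\qquad \xi=-\frac{(\rho-R)_+^2}{8a(t_0+2\delta-t)}.$$
Then $\xi_t+2a|\nabla\xi|^2\le0$ for $t_0\le t\le t_1$. By (2.1) with weight $\varphi^2$,
$$\begin{aligned}
\frac12\frac d{dt}\int\varphi^2|\nabla z|^2
&\le\int\Big(\varphi\varphi_t|\nabla z|^2-\frac{\varphi^2z_t^2}{a}-2\varphi z_t\nabla\varphi\cdot\nabla z\Big)\\
&\le\int(\varphi\varphi_t+a|\nabla\varphi|^2)|\nabla z|^2\\
&\le2a\int e^{2\xi}|\nabla\chi|^2|\nabla z|^2.
\end{aligned}$$
We have $\varphi=1$ on $B_R$ and $\varphi\le1$ everywhere. Where $\nabla\chi\ne0$, we have $2\xi\le-R^2/(8a\delta)$. Integrating in time and using (3.1), we obtain
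$$E(R,t_1)\le E(4R,t_0)+CV(4R)A(4R)^{2q+1}\exp\Big(-\frac{R^2}{8mA(4R)\delta}\Big),\tag{3.2}$$
where $C=C(m,T')$.

**Step 2: iteration.** For $k\ge1$ put $r_k=4^k$, $A_k=A(r_k)$ and $D_k=r_k+V(r_k)$. By monotonicity, (1.3) implies
$$\sum_k\frac{r_k^2}{A_k\log D_k}=\infty.$$
The indices with $A_k>r_k^3$ contribute a finite amount to this sum. Set $\delta_k=0$ for those indices, and for the others set
$$\delta_k=\frac{r_k^2}{128\,m(6q+5)A_k\log D_k}.$$
Then $\sum\delta_k=\infty$. For all $k$ and all $t\le T'$,
$$E(r_{k-1},t)\le E\big(r_k,(t-\delta_k)_+\big)+C4^{-k}.$$
This is trivial if $\delta_k=0$. Otherwise it follows from (3.2), because $V(r_k)A_k^{2q+1}\le D_k^{6q+4}$ and the exponential equals $D_k^{-6q-5}$.

Starting from any radius $r_j$, finitely many iterations reach time $0$, where $E$ vanishes. Thus $E(r_j,t)\le C4^{-j}$. Letting $j\to\infty$ gives $\nabla z=0$, and so $u-v=\Delta z=0$. ∎

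### Proof of Theorem C

We use a Lyapunov function, as in Khas'minskii's test. The function $H$ satisfies
$$H''+(N-1)\frac{\psi'}{\psi}H'=1,\qquad H'\ge0,\qquad\psi'\ge0.$$
Hence $H''\le1$ and $(H')^2\le2H$, as observed in [GMP2]. By Laplacian comparison, $W=1+H(\rho)$ satisfies $\Delta W\le1$ and $|\nabla W|^2\le2W$. Fix $p>q$. Then $\Delta W^p\le2p^2W^{p-1}$.

Up to time $T'$, the growth assumption gives $z_t\le C_0W(\Delta z)_+$ and $|z|\le CW^q$. For $\varepsilon>0$, the function
$$y=z-\varepsilon e^{2C_0p^2t}W^p$$
therefore satisfies $y_t\le C_0W(\Delta y)_+$. It is negative at $t=0$. Since $W\to\infty$ and $p>q$, it is also negative on $\partial B_R$ for all large $R$. Lemma 1 gives $y\le0$. Letting $\varepsilon\to0$ gives $z\le0$, and by symmetry $z=0$. ∎

## 4. Nonuniqueness: proof of Theorem B

Riccati comparison for $\psi'/\psi$ gives $\psi'/\psi\asymp r^\beta$ for $r\ge1$. Hence $\log\psi\asymp r^{1+\beta}$ for large $r$. The sectional curvatures $-\psi''/\psi$ and $(1-\psi'^2)/\psi^2$ are both at least $-C(1+r)^2$.

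Replacing $A$ by $\min\{A,(1+r)^3\}$ keeps the integral in (1.4) finite, so we assume $A\le(1+r)^3$. Let $\langle\cdot\rangle$ and $|\cdot|$ denote the mean and the normalized measure on $\mathbb S^{N-1}$.

The main step is to construct a slowly growing harmonic function that concentrates on a Cantor set at infinity.

**Lemma 3.** *There are $\Lambda\ge2$ and a positive harmonic function $w$ on $M_\psi$ such that $w\le A(\rho)^q$ and*
$$\langle w(r,\cdot)^{1/m}\rangle\le \frac C{A(r/\Lambda^2)}\qquad\text{for all large }r.$$

*Proof.* **Step 1: the Cantor set.** Choose $\Lambda\ge2$ with $\psi(\Lambda r)\ge\psi(r)^{24}$ for large $r$. Put $R_k=\Lambda^k$ and $\psi_k=\psi(R_k)$. Every power of $R_k$ is $o(\psi_k^\varepsilon)$, for every $\varepsilon>0$.

Let $a_k$ and $n_k$ be the powers of $2$ with
$$\tfrac12A(R_k)^q<a_k\le A(R_k)^q,\qquad\psi_k^2\le n_k<2\psi_k^2.$$
Put $d_k=a_k/a_{k-1}$. This is an integer power of $2$, and $1\le d_k\le a_k\le CR_k^{3q}$. Fix $k_0\ge1$ so large that, for $k\ge k_0$, we have $\psi_{k+1}\ge\psi_k^{24}$ and $n_kd_k$ divides $n_{k+1}$.

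Let $\alpha(\theta)\in\mathbb R/\mathbb Z$ be the polar angle of $(\theta_1,\theta_2)$ divided by $2\pi$. It is uniformly distributed on the sphere. Define
$$E_{k_0}=\mathbb S^{N-1},\qquad E_k=E_{k-1}\cap\{\operatorname{frac}(n_k\alpha)<1/d_k\},\qquad F_k=a_k\mathbf 1_{E_k}.$$
In the variable $\alpha$, the set $E_k$ is a union of cells of the grid of mesh $1/(n_kd_k)$. The difference $F_k-F_{k-1}$ has mean zero on each cell of the grid of mesh $1/n_k$. Consequently
$$\langle F_k\rangle=a_{k_0},\qquad F_k-F_{k-1}=\partial_\alpha G_k,\qquad |G_k|\le a_k/n_k,$$
where $G_k$ is a periodic Lipschitz function of $\alpha$.

**Step 2: the pointwise bound.** Fix $K>k_0$ and let $R=R_{K+1}$. Let $P$ denote harmonic extension from $\partial B_R$ to $B_R$, and put $w_K=PF_K$. By rotational symmetry, $w_K(o)$ and all spherical means of $w_K$ equal $a_{k_0}$. The constants below do not depend on $K$ or $k$.

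Since $P$ commutes with rotations, $P(F_j-F_{j-1})=\partial_\alpha PG_j$. The vector field $\partial_\alpha$ has length at most $2\pi\psi(\rho)$. The Cheng–Yau gradient estimate [CY] on unit balls gives
$$|\nabla PG_j|\le C(1+\rho)\sup|G_j|\qquad\text{in }B_{R-1}.$$
So for $k_0<j\le K$,
$$|P(F_j-F_{j-1})|\le C\psi_jR_j\,a_j/n_j\le C\psi_j^{-1/2}\qquad\text{in }\overline B_{R_j}.$$
Summing over $j>k$, we get for $k_0\le k<K$
$$|w_K-PF_k|\le C\psi_k^{-1}\qquad\text{in }\overline B_{R_{k+1}}.\tag{4.1}$$
Since $PF_k\le a_k\le A(R_k)^q$, it follows that $w_K\le CA(\rho)^q$ in $B_{R_K}$.

**Step 3: concentration.** Let $k_0<k<K$ and $R_k\le r\le R_{k+1}$, and write $E=E_{k-1}$.

By separation of variables, a linear function $\ell(\theta)$ has extension $P\ell(r,\theta)=\ell(\theta)g(r)/g(R)$. Here $g$ is a positive increasing solution of
$$g''+(N-1)\frac{\psi'}\psi g'=\frac{N-1}{\psi^2}\,g,\qquad g(0)=0.$$
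The function $y=\psi g'/g\ge0$ satisfies $\psi y'=N-1-y^2-(N-2)\psi'y$, so it is bounded on $[1,\infty)$. Therefore
$$1-\frac{g(r)}{g(R)}\le\int_r^R\frac{g'}g\le C\int_r^\infty\frac{ds}{\psi(s)}\le C\psi_k^{-1/2}.$$

Put $\delta=\psi_k^{-1/6}$. The boundary of $E$ lies in at most $n_{k-1}d_{k-1}\le2\psi_k^{1/12}a_k$ great hyperspheres. The points within Euclidean distance $\delta$ of these hyperspheres form a set of measure at most $Ca_k\psi_k^{-1/12}$.

For any other point $\theta\notin E$, and all $\theta'\in\mathbb S^{N-1}$,
$$\mathbf 1_E(\theta')\le\delta^{-2}|\theta-\theta'|^2=2\delta^{-2}(1-\theta\cdot\theta').$$
Applying $P$ in the variable $\theta'$ gives $P\mathbf 1_E(r,\theta)\le C\delta^{-2}\psi_k^{-1/2}=C\psi_k^{-1/6}$. Altogether,
$$\langle\mathbf 1_{E^c}\,P\mathbf 1_E(r,\cdot)\rangle\le Ca_k\psi_k^{-1/12}.$$
Since $F_k\le a_k\mathbf 1_E$, (4.1) yields $\langle\mathbf 1_{E^c}w_K(r,\cdot)\rangle\le Ca_k^2\psi_k^{-1/12}$.

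Now apply Hölder's inequality on $E$ and on $E^c$, and use $|E|=a_{k_0}/a_{k-1}$:
$$\langle w_K(r,\cdot)^{1/m}\rangle\le|E|^{1/q}a_{k_0}^{1/m}+\big(Ca_k^2\psi_k^{-1/12}\big)^{1/m}\le\frac C{A(R_{k-1})}\le\frac C{A(r/\Lambda^2)}.$$

By Step 2, a subsequence of $w_K$ converges locally uniformly to a harmonic function with the same bounds and with value $a_{k_0}>0$ at $o$. A small multiple of it is the required $w$. ∎

*Proof of Theorem B.* Put $S=\psi^{N-1}$. By (2.4), $S(r)\int_r^\infty ds/S(s)\le Cr^{-\beta}$ for $r\ge1$, and this quantity is bounded for $r\le1$. Lemma 3 and the failure of (1.4) give
$$\Gamma:=\int_0^\infty\langle w(r,\cdot)^{1/m}\rangle\,S(r)\int_r^\infty\frac{ds}{S(s)}\,dr<\infty.$$

Let $u_n$ solve the Dirichlet problem in $B_n$ with zero initial datum and boundary values $u_n^m=w$. Since $w^{1/m}$ is a stationary solution, $0\le u_n\le w^{1/m}$. The potential satisfies $\Delta z_n=u_n$ in $B_n$ and $z_n=tw$ on $\partial B_n$. Green's formula at $o$ gives, for a.e. $t$,
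$$z_n(o,t)=tw(o)-\int_0^n\langle u_n(r,\cdot,t)\rangle\, S(r)\int_r^n\frac{ds}{S(s)}\,dr\ge tw(o)-\Gamma.$$

Lemma 2 produces a global solution $u\ge0$ with zero datum, with $u^{m-1}\le w^{1/q}\le A(\rho)$, and with $z(o,t)\ge tw(o)-\Gamma$. Thus $t_0=\sup\{t:z(\cdot,t)\equiv0\}$ is finite. By (2.2), $u(\cdot,t_0+\cdot)$ is again a solution with zero datum. By the definition of $t_0$, it is nonzero on every interval $(0,T)$. ∎

## 5. Solvability: proof of Theorem D

**Lemma 4.** *Suppose that for each $T'<T$, equation (2.3) has a supersolution $\bar z\ge0$ on $M\times[0,T']$ that is locally in $\mathcal W$. Then every datum with $|u_0|\le f$ has a solution on $[0,T)$, which is nonnegative if $u_0\ge0$.*

*Proof.* Let $u_n$ and $U_n$ solve the Dirichlet problem in $\Omega_n$ with zero boundary values and data $u_0$ and $f$, respectively. Then $|u_n|\le U_n$. By Lemma 2, it suffices to bound $U_n$ locally, uniformly in $n$.

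Fix $T'<T$ and a compact set $K$. By comparison, the potential $z_n$ of $U_n$ satisfies $z_n\le\bar z$ up to time $T'$. So for some small $r>0$ and all large $n$, we have $z_n\le C_1$ on $\overline{B_r(x_0)}\times[0,T']$ for every $x_0\in K$.

The function
$$C_1\,d(\cdot,x_0)^2/r^2+C_2t$$
is a supersolution of (2.3) on this cylinder if $C_2$ is large, independently of $x_0\in K$. It dominates $z_n$ on the parabolic boundary. Hence $z_n(x_0,t)\le C_2t$ on $K\times[0,T']$.

For $\nu>1$ and $t\le T'/\nu$, the Bénilan–Crandall inequality now gives, a.e. on $K$,
$$(\nu-1)\nu^{-q}\,t\,U_n^m(t)\le\int_t^{\nu t}U_n^m\,ds\le C_2\nu t.$$
Since $T'<T$ and $\nu>1$ are arbitrary, this is the required bound. ∎

**Part 2.** For each $T'<T(f)$, the potential of a nonnegative solution with datum $f$ is an admissible $\bar z$. Apply Lemma 4.

**Part 1, lower bound.** Let $v$ solve (1.5). Put
$$g(t)=\Big(1-\frac{(m-1)t}\tau\Big)^{-1/(m-1)},\qquad\bar z=\tau g(t)v^m.$$
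Then $\tau g'=g^m$ and $g\ge1$. Hence $\bar z_t=(gv)^m$, while
$$f+\Delta\bar z=f+g(v-f)\le gv.$$
Lemma 4 gives $T(f)\ge\tau/(m-1)$.

**Part 1, upper bound.** Let $0<T<T(f)$, and let $u\ge0$ be a solution with datum $f$ that exists beyond time $T$. Put $\eta(t)=(1-t/T)^q$, so that $|\eta'|=(q/T)\eta^{1/m}$ and $\int_0^T|\eta'|=1$. Define
$$Z=\int_0^T\eta\,u^m\,dt=\int_0^T|\eta'|\,z\,dt.$$
By (2.2) and Hölder's inequality,
$$f+\Delta Z=\int_0^T|\eta'|\,u\,dt\le qT^{-1/m}Z^{1/m}=(Z/\tau)^{1/m},\qquad\tau:=T/q^m.$$

Let $Z_n\in H_0^1(\Omega_n)$ solve $-\Delta Z_n+(Z_n/\tau)^{1/m}=f$. It is obtained by minimizing the associated convex functional. Weak comparison gives $0\le Z_n\le Z_{n+1}\le Z$. Hence $v=\lim(Z_n/\tau)^{1/m}$ is a locally bounded solution of (1.5), and $\tau(f)\ge T/q^m$.

**Part 3.** Let $y_n(\cdot,s)=\int_0^se^{\sigma\Delta_{\Omega_n}}f\,d\sigma$, where $\Delta_{\Omega_n}$ is the Dirichlet Laplacian. Then $y_n\in\mathcal W$, it vanishes on the parabolic boundary, and $\partial_sy_n=f+\Delta y_n\ge0$.

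For $p>0$ and $\xi\ge0$, convexity gives $mp^{m-1}\xi-(m-1)p^m\le\xi^m$. Therefore
$$y_n(x,mp^{m-1}t)-(m-1)p^mt$$
is a subsolution of (2.3). It is nonpositive on the parabolic boundary, so it lies below the potential $z\ge0$ of $u$. Given $s$ and $t$, choose $p$ with $mp^{m-1}t=s$ and let $n\to\infty$. This proves (1.6) at every point of $M$. ∎

## 6. The explicit lifespan: proof of Theorem E

Fix $0<k_1<\kappa_1$ and $k_2>\kappa_2$. Choose $r_0\ge1$ such that $k_1\rho^\beta\le\Delta\rho\le k_2\rho^\beta$ for $\rho\ge r_0$. Since $M$ is Cartan–Hadamard, $\Delta\rho\ge0$ everywhere.

**Radial potentials.** For $k>0$ and a locally bounded $g\ge0$, let $I_kg$ be the solution of
$$y''+kr^\beta\mathbf 1_{\{r>r_0\}}\,y'=g,\qquad y(0)=y'(0)=0.$$
It is nondecreasing and locally $C^{1,1}$. With $\Phi_0(r)=\Phi(\max\{r,r_0\})$, it is given by
$$I_kg(R)=\int_0^Rg(s)\int_s^Re^{-k(\Phi_0(r)-\Phi_0(s))}\,dr\,ds.$$

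Use (2.4) with $\nu=\infty$ to bound $I_kf(R)$ from above, and with finite $\nu$ to bound $I_kf(\nu R)$ from below. Since $h(\nu R)/h(R)\to\nu^{1-\beta}$, letting $\nu\downarrow1$ gives
$$\limsup_{R\to\infty}\frac{I_kf(R)}{h(R)^q}=\frac Lk.\tag{6.1}$$
Changing $f$ on a bounded interval does not affect this. By l'Hôpital's rule we also have $(I_k1)'(r)\sim1/(kr^\beta)$, and so $I_k1\sim h/k$.

Define the radial functions
$$Y_1=I_{k_1}f,\qquad Y_2=I_{k_2}(f\mathbf 1_{\{r>r_0\}}),\qquad\Theta=I_{k_1}1.$$
Their Laplacians on $M$ are locally bounded, and the bounds on $\Delta\rho$ give
$$\Delta Y_1\ge f\ge\Delta Y_2,\qquad\Delta\Theta\ge1.$$

**Lower bound.** We may assume $L<\infty$. Let $G\ge0$ be smooth and equal to $h(\rho)^q$ for large $\rho$. Outside a compact set,
$$\Delta G=qh^{q-1}\Big(\rho^{-\beta}\Delta\rho-\beta\rho^{-\beta-1}+(q-1)\frac{\rho^{-2\beta}}h\Big)\le qk_2\,G^{1/m}.$$
Let $b$ solve $b'=(qk_2b)^m$ with $b(0)=b_0>L/k_1$. This solution exists up to the time $T_b=\gamma k_2^{-m}b_0^{1-m}$.

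Given $T'<T_b$, put
$$\bar z=b(t)G-Y_1+C_1+C_2t.$$
By (6.1), $\bar z\ge0$ if $C_1$ is large and $C_2\ge0$. We have $f+\Delta\bar z\le b\Delta G$. For $t\le T'$ and $C_2$ large, we also have
$$\bar z_t=(qk_2b)^mG+C_2\ge(b\Delta G)_+^m.$$
Lemma 4 gives $T(f)\ge T_b$. Now let $b_0\downarrow L/k_1$ and $k_i\to\kappa_i$.

**Upper bound.** Fix $\varepsilon\in(0,1)$. For large $R$ put $\lambda=\varepsilon/\sup_{B_R}|\nabla\Theta|^2$. This supremum is $O(1+R^{-2\beta})=o(h(R))$, so $\lambda\Theta(R)\to\infty$ as $R\to\infty$. On $B_R$ define
$$\omega(x,\sigma)=1-\exp\Big(\lambda\big[\Theta(R)-\Theta(x)-(1-\varepsilon)\sigma\big]\Big).$$
Then $\omega\le1$ and $\omega(\cdot,0)\le0$. Moreover $\omega_\sigma\le\Delta\omega$, because $\Delta\Theta-\lambda|\nabla\Theta|^2\ge1-\varepsilon$.

Hence $y=Y_2(R)\,\omega-Y_2$ satisfies $y_\sigma\le\Delta y+f$ and is nonpositive on the parabolic boundary. By Lemma 1, $y(\cdot,s)\le\int_0^se^{\sigma\Delta_{B_R}}f\,d\sigma$. Evaluating at $o$ with $s=\frac{1+\varepsilon}{1-\varepsilon}\Theta(R)$ gives
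$$Y_2(R)\big(1-e^{-\varepsilon\lambda\Theta(R)}\big)\le\int_0^se^{\sigma\Delta}f(o)\,d\sigma.$$

Suppose that $0<t<T(f)$. Apply (1.6) at $o$, divide by $h(R)^q$, and take the upper limit as $R\to\infty$. The term $z(o,t)/h(R)^q$ tends to $0$, so (6.1) yields
$$\frac L{k_2}\le(m-1)m^{-q}\Big(\frac{1+\varepsilon}{(1-\varepsilon)k_1}\Big)^qt^{-1/(m-1)}.$$
Letting $\varepsilon\to0$ and $k_i\to\kappa_i$ gives $t\le\gamma\,\kappa_2^{m-1}\kappa_1^{-m}L^{1-m}$. If $L=\infty$, no such $t$ exists, and $T(f)=0$. ∎
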